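\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cs}{\mathbin{\#}}

\title{Null vectors and stabilization of 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freedman, Kitaev, Nayak, Slingerland, Walker and Wang proved that the
universal manifold pairing is not positive in dimension 4, and that
unitary TQFTs distinguish neither $s$--cobordant 4--manifolds nor homotopy
equivalent simply connected ones. We give short proofs. A null vector is
obtained by cutting $S^2\times S^2$ in two, and it is seen to be nonzero
by ordinary homology, where the original example needed Donaldson theory.
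The statements about TQFTs follow because $S^2\times D^2$ embeds in $S^4$
and has double $S^2\times S^2$. Neither corks nor semisimplicity enter
these arguments. A supplement to the original theorem, in which gluing is
allowed only along homology spheres, is proved separately by a shortened
cork construction.
\end{abstract}

\section{Introduction}

Our manifolds are smooth, compact and oriented. Diffeomorphisms, homotopy
equivalences and cobordisms respect orientations, and a bar reverses them.
For a closed 3--manifold $S$, let $\M_S$ be the complex vector space with
basis the 4--manifolds bounded by $S$, taken up to diffeomorphism rel $S$.
The \emph{universal pairing} $\M_S\times\M_S\to\M_\emptyset$ of \cite{FKN}
is the sesquilinear extension of
\[
\langle M,M'\rangle = M\ov{M}' := M\cup_S\ov{M}' .
\]
A vector $x$ is \emph{null} if $\langle x,x\rangle=0$, and the pairing is
\emph{positive} if $0$ is the only null vector. Thus $M-M'$ is null when
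the four closed manifolds $M\ov M$, $M\ov M'$, $M'\ov M$, $M'\ov M'$ are
diffeomorphic.

Let $Z$ be a complex valued diffeomorphism invariant of closed
4--manifolds. Call $Z$ \emph{unitary along} $S$ if one can assign to each
$M$ bounded by $S$ a vector $Z(M)$ in a Hilbert space $V_S$, so that
$\langle Z(M),Z(M')\rangle=Z(M\ov M')$. A unitary TQFT (UTQFT, see
\cite{At}) is unitary along every $S$ and multiplicative under disjoint
union. We need nothing else about it. If $Z$ is unitary along $S$ and
$M-M'$ is null, then expanding gives $\|Z(M)-Z(M')\|^2=0$. So, as in
\cite{FKN},
\begin{equation}\label{null}
M-M'\text{ null}\quad\Longrightarrow\quad
Z(M\ov C)=Z(M'\ov C)\ \text{ for every $C$ bounded by $S$.}
\end{equation}

We reprove the 4--dimensional results of \cite{FKN}, which are
Theorems~\ref{notpos}, \ref{main} and~\ref{homsph} below. Apart from
general position and elementary handle moves we quote two classical facts.
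Both are also starting points of the original proof.
\begin{enumerate}
\item[(T1)] A connected 5--dimensional $h$--cobordism $(W;P,Q)$ can be
built on $P$ from handles of index 2 and 3 alone (handle trading; see
\cite[Section 7.1]{FQ}). Since $H_*(W,P)=0$, there are equally many of
each.
\item[(T2)] Closed 1--connected 4--manifolds with isomorphic intersection
forms are $h$--cobordant \cite[Theorem 2]{W}.
\end{enumerate}
General position is mostly used in this form: a generic homotopy of a link
of circles in a 4--manifold is an isotopy.

\section{A null vector}

The analogous pairings are positive in dimensions up to 3 \cite{FKN,CFW};
for null vectors in dimensions 5 and above see \cite{KT}. The
4--dimensional example of \cite{FKN} is the difference of two copies of a
Mazur manifold. That it is nonzero is a theorem of Akbulut \cite{Ak},
proved with Donaldson invariants. If we do not insist on contractible
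pieces, a homological obstruction of the kind studied by Boyer \cite{B} is
enough.

\begin{thm}\label{notpos}
The universal pairing in dimension $4$ is not positive.
\end{thm}

\begin{proof}
Give $S^2\times S^2$ its usual decomposition with a 0--handle, a 4--handle
and two 2--handles, which carry the classes $e,f$ of the factors. Slide
the 2--handles so that their classes change by
\[
(e,\,f)\to(e+f,\,f)\to(e+f,\,e+2f)\to(2e+3f,\,e+2f).
\]
Let $M$ be the union of the 0--handle and the first 2--handle, and let
$\ov M'$ be the rest. Then $M\ov M'$ and its mirror image $M'\ov M$ are
$S^2\times S^2$. Each of $M$ and (upside down) $M'$ is a ball with one
2--handle. Circles in $S^4$ are unknotted, so $M\times I$ and $M'\times I$
are $D^3$--bundles over $S^2$, and these are trivial because they are
spin. Their boundaries $M\ov M$ and $M'\ov M'$ are therefore
$S^2\times S^2$ as well, and $M-M'$ is null.

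Suppose $M=M'$ in $\M_{\bd M}$. Folding then gives a map
$r\colon S^2\times S^2\to M$ which is a homeomorphism on each half. Put
$a=r_*e$ and $b=r_*f$ in $H_2(M)\cong\Z$. The generator of $H_2(M)$ is
$2e+3f$. The generator of $H_2(M')$ has zero intersection with it, so is a
multiple of $2e-3f$. Both map to $\pm1$, whence
\[
|2a+3b|=|2a-3b|=1 .
\]
This forces $|4a|\le2$, so $a=0$ and $|3b|=1$, which is absurd.
\end{proof}

\begin{rem}
The second paragraph shows that $M$ and $M'$ are not even homeomorphic rel
boundary. So positivity also fails for topological and PL 4--manifolds;
compare \cite[Problem 6]{FKN}.
\end{rem}

\section{Stabilization and UTQFTs}

Write $T_k$ for the connected sum of $k$ copies of $S^2\times S^2$. The
theorem that UTQFTs do not distinguish $s$--cobordant manifolds was first
proved by analyzing the spheres and Whitney disks in the middle level of
the cobordism \cite{FKN}. Reutter \cite{R} later deduced it from the fact
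that semisimple TQFTs, unitary or not, cannot distinguish manifolds which
become diffeomorphic after summing with $T_k$ (see also \cite{RS} and
\cite[Section 2]{N}). On that route one proves that the Frobenius algebras
$V_{S^3}$ and $V_{S^1\times S^2}$ are semisimple, splits the theory into
summands which are multiplicative under connected sum, and shows that no
summand vanishes on $S^2\times S^2$. The last step uses a diffeomorphism
of bordisms to exhibit this value as a factor of an eigenvalue of an
invertible operator.

In the unitary case all of these steps can be omitted, because the pairing
can be made to supply the summand $T_k$ itself. The closest precedent we
know is due to Khovanov, Krushkal and Nicholson \cite{KKN}, who pair
2--complexes along their 1--skeleta and find that stabilizing 2--spheres
appear. Cutting along the boundary of a handlebody inside a ball is also
used, to a different end, by Gripaios and Randal-Williams \cite{GR}.

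\begin{thm}\label{stable}
Let $P$ and $Q$ be closed connected $4$--manifolds with
$P\cs T_k\cong Q\cs T_k$. If $Z$ is unitary along
$\#_k(S^2\times S^1)$, then $Z(P)=Z(Q)$.
\end{thm}

\begin{proof}
The boundary connected sums $H=\natural_k(S^2\times D^2)$ and
$C=\natural_k(D^3\times S^1)$ are both bounded by $\#_k(S^2\times S^1)$.
Since $\bd(D^3\times D^2)=S^4$, we have
\[
H\ov H=T_k,\qquad H\ov C=S^4 .
\]
Form the interior connected sums $M=P\cs H$ and $M'=Q\cs H$. Their four
gluings are
\[
P\cs\ov P\cs T_k,\qquad P\cs\ov Q\cs T_k,\qquad
Q\cs\ov P\cs T_k,\qquad Q\cs\ov Q\cs T_k .
\]
In the presence of $T_k\cong\ov T_k$ we may replace $Q$ by $P$ and $\ov Q$
by $\ov P$, so all four are diffeomorphic and $M-M'$ is null. But
$M\ov C=P$ and $M'\ov C=Q$. Apply \eqref{null}.
\end{proof}

To apply this we need the following lemma of Wall \cite{W} (see Quinn
\cite{Q} for general fundamental groups). We include its proof.

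\begin{lemma}\label{wall}
If closed connected $4$--manifolds $P$ and $Q$ are $h$--cobordant, then
$P\cs T_k\cong Q\cs T_k$ for some $k$.
\end{lemma}

\begin{proof}
Decompose the $h$--cobordism $W$ as in (T1), with $k$ handles of each
index, and let $L$ be the level between the 2--handles and the 3--handles.
As $\pi_2(W,P)=0$, the core of each 2--handle is homotopic rel boundary to
a singular disk in $P$. Shrink the attaching circles across these disks
until they bound small disjoint disks. By general position this can be
done by an isotopy. Each core and its small disk now form a null-homotopic
sphere in $W$, and $L$ is the connected sum of $P$ with the normal
$S^2$--bundles of these $k$ spheres. The bundles are trivial, since
$w_2(W)$ vanishes on null-homotopic spheres. So $L\cong P\cs T_k$. Turning
$W$ over gives $L\cong Q\cs T_k$.
\end{proof}

\begin{thm}\label{main}
A UTQFT takes equal values on $h$--cobordant closed $4$--manifolds. In
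particular it does so on $s$--cobordant ones, and on homotopy equivalent
$1$--connected ones.
\end{thm}

\begin{proof}
Apply Lemma~\ref{wall} and Theorem~\ref{stable} to each component. For the
last assertion use (T2).
\end{proof}

\begin{rem}
The relative case follows. If $P$ and $Q$ are $h$--cobordant rel a common
boundary, then $P\ov P$, $P\ov Q$, $Q\ov P$ and $Q\ov Q$ are
$h$--cobordant, so $\|Z(P)-Z(Q)\|^2=0$.
\end{rem}

\section{Gluing along homology spheres}

The proofs for UTQFTs are now complete. Theorem 4.1 of \cite{FKN} adds
that, in the 1--connected case, unitarity along homology spheres suffices.
Such an invariant may vanish on everything with an $S^2\times S^2$ summand
(take $Z=1$ if $b_2=0$, and $Z=0$ otherwise), so for this supplement we do
construct a cork. The construction is that of Curtis--Freedman--Hsiang--Stong
\cite{CFHS} and Matveyev \cite{Ma}, and we follow Kirby's account \cite{K},
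including his ordering of arcs. Our only economy here is to replace the
Casson finger moves \cite{C} used in \cite{FKN} by the commutator identity
behind them (Lemma~\ref{lift}); commutators play a related role in
\cite[Sections 6--8]{K}. No link diagrams are needed.

\begin{lemma}[Compare \cite{AC}]\label{ball}
Let $U=\natural_n(S^1\times D^4)$. Attaching $n$ $2$--handles to $U$, with
any framings, along circles freely homotopic to a free basis of $\pi_1U$
gives $D^5$.
\end{lemma}

\begin{proof}
Nielsen moves are realized by sliding, reordering and reversing
1--handles, so we may assume that the basis is the one given by the
1--handles. Since $\pi_1\bd U=\pi_1U$, the circles can be homotoped in
$\bd U$, hence isotoped, into cancelling position.
\end{proof}

Let $(W;P,Q)$ be a 1--connected $h$--cobordism, decomposed as in (T1) with
$k\ge1$. In the middle level $L$, let $A=\bigsqcup A_i$ be the belt spheres
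of the 2--handles and $B=\bigsqcup B_j$ the attaching spheres of the
3--handles. After handle slides we may assume that they are transverse
with $A_i\cdot B_j=\delta_{ij}$. Writing $/$ for surgery, $L/A=P$ and
$L/B=Q$. Surgery on 2--spheres has the same effect on $\pi_1$ as deleting
them, so $L\setminus A$ and $L\setminus B$ are 1--connected.

Let $N_0$ be a plumbed neighbourhood of $A\cup B$. Choose a handle
decomposition of $L$ relative to $N_0$ with no 0--handles, and let $N_1$
be $N_0$ together with all the 1--handles. It is connected and has the
homotopy type of a wedge of circles and 2--spheres. Fix a free basis
$x_1,\dots,x_n$ of $\pi_1N_1$.

\begin{lemma}\label{handles}
{\rm(a)} Attaching $3$--handles to $N_1\times I$ along $A\times0$ and
$B\times1$ gives $\natural_n(S^1\times D^4)$.

{\rm(b)} The $x_l$ have lifts $y_l\in\pi_1(N_1/A)=\pi_1(N_1\setminus A)$
such that attaching $2$--handles to $(N_1/A)\times I$ along any framed
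link representing the $y_l$ gives $D^5$. There are likewise lifts
$y'_l\in\pi_1(N_1/B)$.
\end{lemma}

\begin{proof}
Let $B_j^\circ$ be $B_j$ minus small open disks about the points of
$A\cap B_j$. Then $N_0$ is the union of the $A_i\times D^2$ and the
$B_j^\circ\times D^2$. Split $A_i\times D^2$ into a 0--handle, which
carries all the gluing regions, and a 2--handle. Build $B_j^\circ$ on its
boundary from a vertex, an arc $e_p$ from the vertex to the circle about
each $p\in A\cap B_j$, and one 2--cell. Choose the arcs so that those
leading to the same $A_i$ leave the vertex consecutively. Thickening, we
obtain $N_1$ from 0-- and 1--handles and one 2--handle for each of the
$2k$ spheres. The cocore of this 2--handle meets its own sphere once and
misses the others. So in (a) the 3--handles cancel the 2--handles, leaving
a 1--handlebody with fundamental group $\pi_1N_1$.

For (b), surgery replaces $A_i\times D^2$ by $D^3\times S^1$, that is, by
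a 0--handle and a 1--handle $a_i$ representing the meridian of $A_i$. So
the 1--skeleton of $N_1/A$ is a connected graph $\Gamma$, containing the
edges $e_p$, with loops $a_1,\dots,a_k$ added. There are $k$ 2--handles,
and the $j$th is attached along
\begin{equation}\label{word}
\prod_{p\in A\cap B_j} e_p\,a_{i(p)}^{\epsilon(p)}\,e_p^{-1},
\end{equation}
where $p\in A_{i(p)}$ has sign $\epsilon(p)$ and the factors are in the
order of the arcs. Killing the $a_i$ gives $\pi_1N_1$ and makes these
words trivial, so $\pi_1\Gamma\to\pi_1N_1$ is an isomorphism. Let $y_l$ be
the loop in $\Gamma$ corresponding to $x_l$.

A 5--dimensional 2--handlebody has the same fundamental group as its
boundary, so the $y_l$ determine the attaching link in (b) up to isotopy.
We may therefore attach the new 2--handles first, to the thickening of
$\Gamma$. By Lemma~\ref{ball} they turn it into a ball. What remains is
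this ball with 1--handles $a_i$ and $k$ 2--handles. By our choice of arcs,
\eqref{word} now reads $\prod_i a_i^{A_i\cdot B_j}=a_j$, and
Lemma~\ref{ball} applies again. For the $y'_l$, repeat the construction
with $A$ and $B$ exchanged.
\end{proof}

We need 2--handles inside $L$ which realize $y_l$ and $y_l'$ at the same
time. Up to homotopy, $N_1\setminus(A\cup B)$ is $\bd N_1$ with 3--cells
attached, so the two have the same fundamental group $\pi$. Let $\alpha$,
$\beta$ and $R$ be the normal subgroups of $\pi$ generated respectively by
the meridians of $A$, the meridians of $B$, and the attaching circles of
the 2--handles of $(L,N_0)$. Then
\[
\pi/\beta=\pi_1(N_1/A),\quad \pi/\alpha=\pi_1(N_1/B),\quad
\pi/\alpha\beta=\pi_1N_1,\quad \pi/R=\pi_1(L\setminus(A\cup B)).
\]

\begin{lemma}\label{lift}
For each $l$, some $r_l\in R$ maps to both $y_l$ and $y'_l$.
\end{lemma}

\begin{proof}
Since $L\setminus B$ and $L\setminus A$ are 1--connected, each of $\alpha$
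and $\beta$ maps onto $G=\pi/R$. A punctured parallel copy of $B_j$ shows
that the meridian of $A_j$ is null-homologous in $L\setminus(A\cup B)$, so
$G$ is perfect. Hence $[\alpha,\beta]\subset\alpha\cap\beta$ maps onto
$[G,G]=G$, that is,
\[
\pi=R\,(\alpha\cap\beta).
\]
Now lift $y_l,y_l'$ to $g,g'\in\pi$. Both map to $x_l$, so $gb=g'a$ for
some $a\in\alpha$ and $b\in\beta$. This element lifts both $y_l$ and
$y_l'$, and multiplying by an element of $\alpha\cap\beta$ moves it into
$R$.
\end{proof}

\begin{thm}\label{homsph}
If $Z$ is unitary along all integral homology $3$--spheres, then it takes
equal values on homotopy equivalent closed $1$--connected $4$--manifolds
$P$ and $Q$.
\end{thm}

\begin{proof}
By (T2) we are in the situation above. Add $n$ cancelling $(2,3)$--pairs
to the decomposition of $(L,N_0)$. Since $r_l\in R$, we can slide the
$l$th new 2--handle over the old ones until its attaching circle
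represents $r_l$. Let $N\subset L$ be $N_1$ together with these $n$
handles, and put
\[
M=N/A,\qquad M'=N/B,\qquad \ov C=L\setminus\operatorname{int}N .
\]
By Lemma~\ref{handles}(b), $M\times I\cong D^5\cong M'\times I$. By
Lemmas~\ref{handles}(a) and~\ref{ball}, $N\times I$ with 3--handles
attached along $A\times0$ and $B\times1$ is also $D^5$, and its boundary
is the union of $M$ and $M'$. So all four gluings are $S^4$, and $M-M'$ is
null. The common boundary $\bd N$ is a homology sphere because $M$ is
contractible. As $M\ov C=P$ and $M'\ov C=Q$, the theorem follows from
\eqref{null}.
\end{proof}

\section{Problems}

\noindent{\bf Problem 1}\quad Can Theorem~\ref{homsph} be proved without
constructing a cork? The first case to consider is $Q=S^4$.
\medskip

\noindent{\bf Problem 2}\quad If $Z$ is unitary only along homology
spheres, can it distinguish $s$--cobordant 4--manifolds with nontrivial
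fundamental group?

\end{document}
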